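\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\let\eps\varepsilon
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Ai}{Ai}
\def\er{Erd\H{o}s--R\'enyi}

\title[The critical window for jigsaw percolation]{The critical window for jigsaw percolation on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 60C05, 05A16}
\keywords{jigsaw percolation, random graphs, critical window, Airy function}

\begin{document}

\begin{abstract}
In jigsaw percolation two graphs share a vertex set, and clusters of vertices merge whenever an edge of each graph runs between them. For independent \er\ graphs with edge probabilities $p_1$ and $p_2$, Bollob\'as, Riordan, Slivken and Smith found the order of the threshold at which all vertices end in one cluster, and Cooley, Kapetanopoulos and Makai showed that it lies at $p_1p_2\sim 1/(4n\log n)$. We determine the probability of percolation up to an additive $o(1)$, for all $p_1$ and $p_2$. The transition has relative width $1/\log n$ and follows a Gumbel law. It is displaced from $1/(4n\log n)$ by a much larger term, given by the first zero of the Airy function. We also find the asymptotic number of pairs of spanning trees that percolate.
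\end{abstract}

\maketitle

\section{Introduction}

Brummitt, Chatterjee, Dey and Sivakoff~\cite{BCDS} introduced jigsaw percolation to describe how a group of people can assemble the solution of a problem when each holds one piece of it. One graph records who knows whom, and a second records which pieces fit together. Two teams pool their work once they are adjacent in both senses. The precise definition is as follows.

\begin{definition}
A \emph{double graph} $G=(V,E_1,E_2)$ consists of a \emph{red} graph $G_1=(V,E_1)$ and a \emph{blue} graph $G_2=(V,E_2)$. Two disjoint subsets of $V$ are \emph{linked} if there is a red edge between them and also a blue edge between them. \emph{Jigsaw percolation} starts from the partition of $V$ into singletons and repeats the following step until no two parts are linked: form the graph of links between the parts, and merge each of its components into one part. If only one part is left at the end, then $G$ \emph{percolates}.
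\end{definition}

The papers~\cite{BCDS} and~\cite{GS} treat a random red graph and a deterministic blue graph. Here $G_1=\mathcal G(n,p_1)$ and $G_2=\mathcal G(n,p_2)$ are independent \er\ graphs on $[n]=\{1,\dots,n\}$, and by symmetry we take $p_1\leq p_2$. Percolation requires $G_1$ to be connected. Bollob\'as, Riordan, Slivken and Smith~\cite{BRSS} proved that, if $np_1$ is at least a large multiple of $\log n$, then the threshold for $p_1p_2$ has order $1/(n\log n)$. Their theorem was extended to hypergraphs in~\cite{BCKK} and to more colours in~\cite{CG}.

The strongest previous result is due to Cooley, Kapetanopoulos and Makai~\cite{CKM}. They showed that for fixed $\eps>0$, with high probability $G$ does not percolate if $p_1p_2\leq(1-\eps)/(4n\log n)$. If instead $p_1p_2\geq(1+\eps)/(4n\log n)$ and $np_1\geq\log n$, then $G$ percolates with high probability, conditional on both graphs being connected. This leaves open the lower-order terms of the threshold, the width of the transition, and the probability of percolation during the transition.

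We answer all three questions. Let $-a=-2.3381\ldots$ be the largest zero of the Airy function $\Ai$, and let $\omega:=\Ai'(-a)=0.7012\ldots$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ with the following property. Given $0<p_1\leq p_2\leq1$, define $c=c(n,p_1,p_2)$ by
\begin{equation}\label{eq:c}
\frac1{4np_1p_2}=\log n-3a(\log n)^{1/3}+\frac{11}6\log\log n-\frac{\log n}{8np_1}-c .
\end{equation}
Then, as $n\to\infty$, uniformly in $p_1$ and $p_2$,
\[
\P(G\text{ percolates})=\big(1-\exp(-\gamma e^{c})\big)\exp\big(-ne^{-np_1}\big)+o(1).
\]
\end{theorem}

The second factor is the limiting probability that $G_1$ is connected. When it tends to $1$, the theorem says that the transition takes place in the window
\[
p_1p_2=\frac1{4n\log n}\left(1+\frac{3a}{(\log n)^{2/3}}-\frac{11\log\log n}{6\log n}+O\Big(\frac1{\log n}\Big)\right),
\]
and in no narrower one. At this precision the product $p_1p_2$ is not the only relevant parameter: the term $\log n/(8np_1)$ matters whenever $np_1=O(\log n)$.

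The constant $\gamma$ comes from a counting problem. Let $M_k$ be the number of ordered pairs of spanning trees on $[k]$ that form a percolating double graph. These are the \emph{minimal percolating configurations} of~\cite{CKM}, where it is shown that $M_k=O\big(k\,(k!)^2(2e)^k\big)$.

\begin{theorem}\label{thm:count}
There is a constant $\kappa>0$ such that, as $k\to\infty$,
\[
M_k\sim\kappa\,(k!)^2(2e)^k\,k^{-1/3}\exp\big(-3a(k/2)^{1/3}\big).
\]
The constant in Theorem~\ref{thm:main} is $\gamma=2^{11/3}\sqrt\pi\,e^{-1/4}\kappa/\omega$.
\end{theorem}

We do not have a closed form for $\kappa$.

Several ideas in the proof come from earlier work. The reduction to a bottleneck of logarithmic size is used in~\cite{BRSS} and goes back to Aizenman and Lebowitz~\cite{AL}. From~\cite{CKM} we take the position of the bottleneck, near $2\log n$, and the device of letting a cluster absorb only smaller clusters, which can be counted crudely by Cayley's formula. Angel and Kolesnik~\cite{AK} analysed a closely related growth process in bootstrap percolation. Our exploration by exponential clocks is in the spirit of Sellke's construction of epidemics~\cite{Sel}. Factors of the form $\exp(-Ck^{1/3})$ were established for compacted trees by Elvey Price, Fang and Wallner~\cite{EFW}, and we borrow their idea of using an Airy function with a polynomial correction as an approximate solution of a recurrence.

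In Section~\ref{sec:red} we reduce Theorem~\ref{thm:main} to a question about clusters of size $O(\log n)$. That step is short, and nearly all the work is in Section~\ref{sec:main}.

\section{Reduction of Theorem~\ref{thm:main} to small clusters}\label{sec:red}

Until the final proof of the paper we consider a sequence of parameters such that
\begin{equation}\label{eq:conds}
p_1\leq p_2,\qquad np_1\geq\log n-O(1)\qquad\text{and}\qquad c\to c_0\in\R .
\end{equation}
We set
\[
\lambda:=np_1p_2,\qquad L:=1/(4\lambda),\qquad K:=\lfloor 2L\rfloor,
\]
and we let $\ell$ be any integer sequence with $\ell\sim100\log n$. Thus $L\sim\log n$, $p_1\leq n^{-1/2}$ and $p_2=O(\lambda^2)$. We always assume that $n$ is large. Implicit constants may depend on the sequence in~\eqref{eq:conds} and on quantities declared to be fixed, but on nothing else.

As in~\cite{BRSS}, a set is \emph{internally spanned} if the double graph it induces percolates, and $I(G,\ell)$ is the event that some internally spanned set has size at least $\ell$. Since merges can be made two parts at a time, a set is internally spanned exactly when it is a singleton or the union of two linked internally spanned sets. Induction gives the first three facts below. The fourth follows by applying the first to the final partition of the union.
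\begin{enumerate}
\item[(F1)] An internally spanned set covered by disjoint, pairwise unlinked sets lies within one of them.
\item[(F2)] An internally spanned set of size at least $j$ contains one of size between $j$ and $2j$.
\item[(F3)] A set is internally spanned if and only if it carries a percolating pair of spanning trees.
\item[(F4)] The union of two intersecting internally spanned sets is internally spanned.
\end{enumerate}
Let $X_k$ be the number of internally spanned $k$-sets, and put $m_k:=M_k/k!$. By (F3) and Cayley's formula,
\begin{equation}\label{eq:cayley}
\E X_k\leq m_kn\lambda^{k-1}\leq\frac n\lambda\,k^{-4}(e\lambda k)^k .
\end{equation}

\begin{lemma}\label{lem:red}
With high probability, $G$ percolates if and only if $G_1$ is connected and $I(G,\ell)$ holds.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Call a set \emph{closed} if no vertex outside it is linked to it. If $I(G,\ell)$ holds and $G$ does not percolate, then by (F1) the final partition contains a closed internally spanned set $U$ of some size $k$ with $\ell\leq k<n$.

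For $k\leq n/20$, a given $k$-set is closed with probability at most
\[
\exp\big(-0.3\,n\min\{kp_1,1\}\min\{kp_2,1\}\big),
\]
independently of the edges inside it. If $\ell\leq k\leq1/p_2$, then $\lambda k\geq24$, and by~\eqref{eq:cayley} the expected number of choices for $U$ is at most $(n/\lambda)(e\lambda ke^{-0.3\lambda k})^k\leq(n/\lambda)e^{-k}$. If $1/p_2<k\leq1/p_1$, then counting only red spanning trees gives the bound $p_1^{-1}(enp_1e^{-0.3np_1})^k\leq ne^{-k}$. If $1/p_1<k\leq n/20$, we use the bound $\binom nke^{-0.3n}\leq e^{-n/10}$. The sum of these bounds over $k\geq\ell$ is $o(1)$.

For $k>n/20$, put $m=n-k$. The expected number of closed $k$-sets is at most $\big(2e(n/m)e^{-p_1k}\big)^m$. The quantity in brackets is $O(n^{-1/20})$ if $m\geq n/10$, and $O(n^{2/3-9/10})$ if $n^{1/3}\leq m<n/10$. So these cases also contribute $o(1)$.

Finally, $np_2\geq\sqrt{n\lambda}$, so with high probability all blue degrees exceed $n^{1/3}$. If $m<n^{1/3}$, then every vertex outside $U$ has a blue edge to $U$. As $U$ is closed, no red edge leaves it, and $G_1$ is disconnected.
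\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:main}

We must now find the limit of $\P(I(G,\ell))$. The argument has three parts. In the first we schedule the merges so that most growth happens in \emph{runs}, during which one cluster absorbs clusters of size one and two according to an explicit Markov chain. In the second we analyse a single run. Its probability of dying at a large size $k$ and its probability of reaching size $\ell$ turn out to depend on its starting point through the same factor. In the third we sum over all runs. We never compute how many runs start at each point. Instead we use the fact that about $m_kn\lambda^{k-1}$ runs die at size $k$. This forces the sum of the factors to converge to a constant, and yields both theorems together.

We shall need the following information about small sets.

\begin{lemma}\label{lem:small}
\begin{enumerate}
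\item[(i)] For fixed $k$, we have $X_k/(n\lambda^{k-1})\to m_k$ in mean square.
\item[(ii)] With high probability, $|X_2-n\lambda/2|\leq n\lambda^2$ and $X_j\leq(n/\lambda)j^{-2}(e\lambda j)^j$ for all $j\geq2$.
\item[(iii)] Suppose the bounds in (ii) hold, and fix $k\geq2$. In any partition of $[n]$ into internally spanned sets of size at most $\ell+1$, the parts of size greater than $k$ cover $O(n\lambda^k)$ vertices and meet $O(n\lambda^k)$ internally spanned $k$-sets.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3) and inclusion--exclusion, a given $k$-set is internally spanned with probability $(1+O(p_2))M_k(p_1p_2)^{k-1}$. Disjoint sets behave independently, so (F4) and~\eqref{eq:cayley} give $\operatorname{Var}X_k=O(n)$. This proves (i) and the first bound in (ii). For fixed $J$, the second bound holds with high probability for $j\leq J$ by (i). By Markov's inequality it fails for some $j>J$ with probability at most $1/J$. As $J$ is arbitrary, (ii) follows.

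In (iii), the number of vertices is at most $(k+1)X_{k+1}+(\ell+1)\sum_{j=k+2}^{2k+4}X_j=O(n\lambda^k)$, by (F2). By (F4), only $O(n\lambda^k)$ internally spanned $k$-sets meet another one. The rest are pairwise disjoint, which gives the last claim.
\end{proof}

\subsection{Part I}

In this part we set up the exploration. It maintains a partition of $[n]$ into internally spanned sets, called \emph{clusters}. Two given disjoint sets $C$ and $D$ are unlinked with probability $e^{-g(|C||D|)}$, where
\[
g(m):=-\log\Big(1-\big(1-(1-p_1)^m\big)\big(1-(1-p_2)^m\big)\Big).
\]
For each pair of clusters we keep a number $S(C,D)\geq0$, initially zero, so that the following holds.
\begin{enumerate}
\item[$(*)$] Given the history, the edge configurations between different pairs of clusters are independent. The conditional law of the configuration between $C$ and $D$ has a density, with respect to its original law, that equals $e^{S(C,D)}$ on the event that $C$ and $D$ are unlinked.
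\end{enumerate}
Thus $C$ and $D$ are unlinked with conditional probability $e^{-H(C,D)}$, where
\[
H(C,D):=g(|C||D|)-S(C,D).
\]
Each of the following operations preserves $(*)$.

\emph{Merging.} Replace two clusters $C,D$ known to be linked by their union, and set $S(C\cup D,E)=S(C,E)+S(D,E)$ for each other cluster $E$. This is correct because densities multiply, and if $E$ is unlinked to $C\cup D$ then it is unlinked to both $C$ and $D$.

\emph{Testing.} Reveal which pairs in a chosen family are linked. Increase $S$ so that $H=0$ for the unlinked pairs, and then merge along all the links found.

\emph{Probing.} Choose a time limit $t_0$ and rates $r(C,D)\geq0$ with $r(C,D)t_0\leq H(C,D)$. For each pair, use fresh randomness to sample a standard exponential variable $\xi$, conditioned on $\xi\leq H$ if the pair is linked and on $\xi>H$ if not. Given the history, these are independent standard exponentials. Say that the pair \emph{rings} at time $\xi/r$, and watch until the first ring or until time $t_0$, whichever is sooner. A pair that has rung is linked. If we stop at time $t$, then about any other pair we have learnt only that $\xi>rt$. This event has probability $e^{-rt}$ and is certain if the pair is unlinked. So we add $rt$ to each $S$, and then merge the pair that rang, if there is one.

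We next define the chain that a growing cluster will follow. Put
\[
\eta_1:=\lambda^{3/2},\quad\eta_2:=\lambda^{1/2},\quad\alpha_1:=2\lambda(1-\lambda-\eta_1),\quad\alpha_2:=4\lambda^2(1-\eta_2),\quad\alpha:=\alpha_1+\alpha_2 .
\]
With $b:=3p_2/4=O(\lambda^2)$ and $Q(m):=m^2/2-bm^3/3$, let
\[
\Delta(k,j):=Q(k+j)-Q(k)-Q(j)=kj\big(1-b(k+j)\big).
\]

\begin{definition}{\bf (The growth chain.)}
A state $(k,Y)$ consists of a \emph{size} $k\geq3$ and a \emph{credit} $Y\geq0$. If $k\geq\ell$, the chain stops and \emph{succeeds}. Otherwise, let $t$ be exponential with rate $\alpha$. If $t>Y$, the chain \emph{dies at $k$}. If not, it moves to $(k+j,\,Y-t+\Delta(k,j))$ with probability $\alpha_j/\alpha$, for $j=1,2$.
\end{definition}

A \emph{type} is a multiset $\sigma$ of at least two positive integers whose sum $|\sigma|$ is at least $3$. We put $Y_\sigma:=Q(|\sigma|)-\sum_{j\in\sigma}Q(j)$. When a test creates a cluster of size at least $3$, its type is the list of sizes of the clusters merged to form it, and it is given credit $Y_\sigma$. Clusters of size $1$ or $2$ are \emph{small}.

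Write $n_j$ for the current number of clusters of size $j$. We call the partition \emph{regular} if
\begin{gather*}
|n_1-n(1-\lambda)|\leq n\lambda^{7/4},\qquad|n_2-n\lambda/2|\leq n\lambda^{7/4},\\
n_j\leq(n/\lambda)j^{-2}(e\lambda j)^j\quad(j\geq3),\qquad n_j\leq ne^{-L/4}\quad(j\geq L/4).
\end{gather*}

\begin{definition}{\bf (The staged algorithm.)}
To \emph{run} a cluster $C$ with credit $Y$, probe with time limit $Y$, using rate $\alpha_j/n_j$ between $C$ and each cluster of size $j\in\{1,2\}$, and rate zero elsewhere. Deduct the elapsed time from the credit. If a cluster of size $j$ is absorbed, add $\Delta(|C|,j)$ to the credit and repeat with the enlarged cluster. The run \emph{dies} if the credit is used up, and \emph{succeeds} once the size is at least $\ell$.

Starting from singletons, the algorithm proceeds as follows.
\begin{enumerate}
\item Test all pairs of vertices at once. Then test all pairs of small clusters at once.
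\item Run the resulting clusters of size at least $3$, one after another.
\item For $N=3,\dots,\ell-1$, carry out \emph{stage $N$}, in which each cluster of size $N$ takes a \emph{turn} unless it has been absorbed by then. In its turn a cluster is tested against the other clusters of size at most $N$, one at a time. If a link is found, the union is run and the turn ends.
\end{enumerate}
The algorithm \emph{aborts} as soon as a test creates a cluster of size greater than $K$. It also aborts if the partition is not regular at the start of a turn or of a run in step (2).
\end{definition}

\begin{lemma}\label{lem:part1}
All the probes in the algorithm are permissible, and the following hold.
\begin{enumerate}
\item[(i)] Given the history before it, a run of a cluster of type $\sigma$ is distributed as the growth chain started at $(|\sigma|,Y_\sigma)$.
\item[(ii)] Given the history before it, a turn in stage $N$ finds a link to a cluster of size $j$ with probability at most $\rho(N,j)$, where
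\[
\rho(N,j)=\begin{cases}O(\lambda^jN^{j-1/2})&\text{if }j\leq2,\\ O\big(N^2(e\lambda j)^j\big)&\text{if }j\geq3,\end{cases}
\]
and also $\rho(N,j)=O(\ell^4e^{-L/4})$ if $j\geq L/4$.
\item[(iii)] The algorithm aborts because of irregularity with probability $o(1)$.
\item[(iv)] If it does not abort, then the final clusters of size less than $\ell$ are pairwise unlinked, and $I(G,\ell)$ holds if and only if some run succeeds.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that after step (1), and as long as the algorithm has not aborted,
\begin{equation}\label{eq:credit}
(1-\eta_i/2)\,Y\leq\frac{H(C,E)}{2i^2p_1p_2}\leq Y+2\eta_i|C|^2+(i-1)|C|
\end{equation}
whenever $C$ is a cluster of size at least $3$ with credit $Y$, and $E$ is a cluster of size $i\in\{1,2\}$. Measure $H(\cdot,E)$ in units of $2i^2p_1p_2$.

For real $0\leq m=O(\ell)$ we have $g''(m)=p_1p_2(2-3p_2m+O(\lambda^2))$. Integrating twice,
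\[
g(i(k+j))-g(ik)-g(ij)=2i^2p_1p_2\,\Delta(k,j)\,(1+o(\eta_i)).
\]
So when clusters merge, their values of $H(\cdot,E)$ are added, and each unit of new credit brings a further $1+o(\eta_i)$ units. A run changes $n_1$ and $n_2$ by at most $2\ell$, so regularity gives
\[
\alpha_i/n_i=2i^2p_1p_2\big(1-(1+o(1))\eta_i\big)
\]
throughout the run. Hence each unit of credit spent removes between $1-2\eta_i$ and $1-\eta_i/2$ units. Tests in step (3) only decrease $H$, and involve only clusters with no credit. Also, $H=0$ between small clusters after step (1).

If $C$ has type $\sigma$ and is created in step (1), then at the end of that step $H(C,E)=g(i|C|)-\sum_{j\in\sigma}g(ij)$, which is $(1+o(\eta_i))Y_\sigma$ units. The one exception is when $C$ comes from the first test and $i=2$. Then there is an extra term $|C|(g(2)-2g(1))$, which is between $0$ and $|C|$ units. Finally, the total credit ever given to a cluster $C$ and to earlier clusters inside it is at most $Q(|C|)\leq|C|^2/2$. Together these observations prove~\eqref{eq:credit}.

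The lower bound in~\eqref{eq:credit} shows that the probes are permissible, and (i) follows. The probability in (ii) is at most the sum of $H(C,D)$ over the $n_j$ clusters $D$ of size $j$. For $j\leq2$ we apply~\eqref{eq:credit} with $Y=0$, and use $\lambda=O(1/N)$. For $j\geq3$ we use regularity and $H(C,D)\leq g(Nj)\leq2N^2j^2p_1p_2$.

For (iii), assume the bounds of Lemma~\ref{lem:small}(ii). Whenever regularity is checked, all clusters have size at most $\ell+1$ and each edge of $E_1\cap E_2$ lies within a cluster. By Lemma~\ref{lem:small}(iii), $n_2=X_2-O(n\lambda^2)$ and $n_1=n-2n_2-O(n\lambda^2)$. We also have $n_j\leq X_j$. With $J=\lceil L/4\rceil$, (F2) shows that the number of clusters of size at least $J$ is at most $\sum_{j=J}^{2J}X_j\leq(n/\lambda)(e/8+o(1))^{L/4}\leq ne^{-L/4}$. So the partition is regular.

For (iv), note that clusters created in stage $N$ or later have size greater than $N$. Hence any two final clusters of size less than $\ell$ have been tested against each other, either in step (1) or in the stage of the larger one. Now apply (F1).
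\end{proof}

\subsection{Part II}

In this part we study the growth chain on its own. Put $\delta_k:=\Delta(k,1)$ and $h_k:=(k/2)^{1/3}$, and let
\[
U_k:=\prod_{i=1}^{k-1}\alpha_1\delta_ie^{1-\alpha\delta_i},\qquad V_k:=k^{4/3}e^{-3ah_k},\qquad W_k:=U_kV_k .
\]
For the chain started at $(|\sigma|,Y_\sigma)$, let $d_\sigma(k)$ be the probability of dying at $k$, let $r_\sigma$ be the probability of reaching size at least $K$, and let $s_\sigma$ be the probability of success. Set
\[
\Theta_\sigma:=\frac{\exp(Y_\sigma/\delta_{|\sigma|}-\alpha Y_\sigma)}{W_{|\sigma|}}\qquad\text{and}\qquad\phi_\sigma(k):=\frac{d_\sigma(k)}{\Theta_\sigma W_k}.
\]
Our goal is the following lemma.

\begin{lemma}\label{lem:part2}
\begin{enumerate}
\item[(i)] Uniformly for $|\sigma|\leq K$ and $|\sigma|\leq k<\ell$,
\[
\phi_\sigma(k)=O\Big(k^{-2/3}+\frac1{k-|\sigma|+1}\Big)\qquad\text{and}\qquad r_\sigma=O(\Theta_\sigma W_K).
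\]
\item[(ii)] For each fixed $\sigma$ there is a constant $A_\sigma>0$ such that $2\omega h_k^2\phi_\sigma(k)\to A_\sigma$ whenever $k,n\to\infty$ with $k<\ell$. Moreover, $s_\sigma\sim\omega^{-2}A_\sigma\Theta_\sigma W_K$.
\end{enumerate}
\end{lemma}

We first record the size of $W_k$. Since $\alpha=2\lambda(1+\lambda+O(\lambda^{3/2}))$, we have, uniformly for $k\leq\ell+1$,
\begin{equation}\label{eq:U}
U_k\sim(2e\lambda)^{k-1}(k-1)!\,\exp\Big(-\lambda k^2-\lambda^2k^2-\frac{bk^2}2+\frac{2\lambda bk^3}3\Big)\asymp(2\lambda)^{k-1}k^{k-1/2}e^{-\lambda k^2}.
\end{equation}
Stirling's formula gives $U_K\sim2\sqrt{\pi L}\,\exp(-5/4-L-p_2L^2/2)$. Here $p_2L^2/2=\log n/(8np_1)+o(1)$, and $h_K=(\log n)^{1/3}+o(1)$. So by~\eqref{eq:c},
\begin{equation}\label{eq:WK}
nW_K\to2^{7/3}\sqrt\pi\,e^{-5/4}e^{c_0}.
\end{equation}
Directly from the definitions, we also have
\begin{equation}\label{eq:ratio}
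\frac{W_{k+1}}{W_k}=2\lambda k\,e^{1-2\lambda k}\Big(1-\frac a{2h_k^2}+O(\lambda)\Big)\qquad(K/2\leq k\leq\ell).
\end{equation}

Next we tilt the chain. Start it at any state $(N,Y_N)$ with $3\leq N<\ell$. If it visits size $k$, let $Y_k$ be its credit there, and put $x_k=Y_k/\delta_k$. Writing $v(f)$ for $\int f\,dv$ and $\|v\|$ for total mass, define measures $v_k$ on $[0,\infty)$ by
\[
v_k(f):=\frac{U_N}{U_k}\,\E\Big[e^{(x_k-\alpha Y_k)-(x_N-\alpha Y_N)}f(x_k)\,;\ \text{the chain visits size }k\Big].
\]
Thus $v_N$ is a unit point mass. Write the waiting time at size $k$ as $\delta_kt$, and put $z=x+1-t$ and $\theta_k:=\delta_k/\delta_{k+1}$. Note that $\theta_k=1-1/k+O(k^{-2})$ and $\theta_k<1$. From $x_k=x$, steps of size one and two lead respectively to
\[
x'=\theta_kz\qquad\text{and}\qquad x''=\theta_{k+1}(\theta_kz+1)-\delta_1/\delta_{k+2},
\]
where we used $\Delta(k,2)=\delta_k+\delta_{k+1}-\delta_1$. Substituting the transition densities gives
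\[
v_{k+1}=v_kT_k+w_k,\qquad w_{k+1}=\pi_k\,v_kT_k',\qquad w_N=0,
\]
where
\[
T_kf(x):=\int_0^xe^{-t}e^{x'-z}f(x')\,dt,\qquad T_k'f(x):=\int_0^xe^{-t}e^{x''-z-1}f(x'')\,dt,
\]
and
\[
\pi_k:=\frac{\alpha_2e^{\alpha\delta_1}}{\alpha_1^2\delta_{k+1}}=\frac{1+O(\lambda^{1/2})}{k+1}=\frac1k+O(k^{-3/2}).
\]
The measure $w_k$ accounts for jumps from $k-1$ to $k+1$. Since $x''\leq x'+1$, we have $T_k'1\leq T_k1\leq1$, and so $\|w_k\|=O(\|v_k\|/k)$. The sum $u_k:=v_k+w_k$ satisfies
\begin{equation}\label{eq:rec}
u_{k+1}=u_kT_k+(w_k-w_kT_k)+\pi_kv_kT_k' .
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
u_{k+1}(f)=u_k(T_kf)+O\big(k^{-1}\|f\|_\infty\|u_k\|\big).
\end{equation}

For a function $\Phi$, write $\Phi^{[k]}(x):=\Phi(x/h_k)$, and define the rescaled measures
\[
\nu_k(\Phi):=(V_N/V_k)\,u_k(\Phi^{[k]}).
\]
Let $F(y):=\Ai(y-a)$. This function is positive on $(0,\infty)$, and satisfies $F''=(y-a)F$, $F(0)=0$, $F'(0)=\omega$ and $\int_0^\infty F^2=\omega^2$. With $q(y):=y^2/2-ay/3$, put
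\[
f_k:=\big((1+q/h_k)F\big)^{[k]}\qquad\text{and}\qquad A_k:=(V_N/V_k)\,u_k(f_k).
\]
As $q\geq-a^2/18$, we have $f_k\geq F^{[k]}/2\geq0$. The correction $q$ and the exponent $4/3$ in $V_k$ are chosen to make $A_k$ almost constant.

\begin{lemma}\label{lem:mass}
Uniformly in the starting state and in $N\leq k<\ell$, we have $\|\nu_k\|=O(1)$ and $A_{k+1}-A_k=O(k^{-4/3})$.
\end{lemma}

\begin{proof}
Write $\eps=1/h_k$, so that $1/k=\eps^3/2$, and write $y=\eps x$. Fix a smooth function $\Phi$ on $\R$ which, together with all its derivatives, decays faster than any power at $+\infty$ and grows at most polynomially at $-\infty$. We claim that, uniformly in $x\geq0$,
\begin{equation}\label{eq:expand}
T_k\Phi^{[k+1]}(x)=\Lambda\Phi(y)-e^{-x}\Lambda\Phi(0)+O(\eps^4),
\end{equation}
where
\[
\Lambda\Phi:=\Phi+\frac{\eps^2}2(\Phi''-y\Phi)-\frac{\eps^3}3(\Phi'''+2y\Phi').
\]
Indeed, $\theta_k=1-\eps^3/2+O(\eps^6)$ and $\theta_kh_k/h_{k+1}=1-2\eps^3/3+O(\eps^6)$. So the integrand is $e^{-t}(\Psi(\eps z)+O(\eps^4))$, where $\Psi=\Phi-\frac12\eps^2y\Phi-\frac23\eps^3y\Phi'$. Under $e^{-t}dt$ the first three moments of $1-t$ are $0$, $1$ and $-2$. Taylor's theorem therefore gives
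\[
\int_0^\infty e^{-t}\Psi\big(y+\eps(1-t)\big)\,dt=\Lambda\Phi(y)+O(\eps^4).
\]
The part of this integral with $t>x$ is $e^{-x}$ times the whole integral at $y=0$. This proves~\eqref{eq:expand}.

We have $F'''+2yF'=F+(3y-a)F'$ and $(qF)''-yqF=-aqF+F+(2y-2a/3)F'$. Apply~\eqref{eq:expand} to $F$ and $qF$, and use $1/h_{k+1}=\eps+O(\eps^4)$. The terms in $F'$ cancel, and the boundary term is $O(\eps^4)$ because $F(0)=0$. We obtain
\[
T_kf_{k+1}=\Big(1-\frac{a\eps^2}2+\frac1{3k}\Big)f_k+O(\eps^4).
\]
In particular $f_{k+1}-T_kf_{k+1}=O(\eps^2)$. Also $T_k'f_{k+1}=f_k+O(\eps)$: the integrand is $e^{-t}\big(f_k(x)+O(\eps(1+t))\big)$, and $e^{-x}f_k(x)=O(\eps)$. Hence~\eqref{eq:rec} gives
\[
u_{k+1}(f_{k+1})=\Big(1-\frac{a\eps^2}2+\frac4{3k}\Big)u_k(f_k)+O(\eps^4\|u_k\|).
\]
The factor in brackets is $V_{k+1}/V_k+O(\eps^4)$, so
\begin{equation}\label{eq:A}
A_{k+1}=A_k+O(k^{-4/3}\|\nu_k\|).
\end{equation}

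It remains to bound $\|\nu_k\|$. Fix a smooth $\Phi_1:\R\to[1,\infty)$, equal to $1$ outside $[-1,1]$, with $\Phi_1''(0)<-(a+1)\Phi_1(0)$. For fixed $R\geq1$, put
\[
\Phi_R(y):=\Phi_1(\sqrt R\,y),\qquad\Xi_R(y):=\big(\Phi_R''(y)+(a+R-y)^+\Phi_R(y)\big)^+\quad(y\geq0).
\]
Then $\Xi_R$ is continuous, with compact support in $(0,\infty)$. For $t\leq x$ we have
\[
e^{x'-z}\leq1-\tfrac12\eps^2\min\{y,a+R\}+O(\eps^3(1+t)),\qquad\Phi_R^{[k+1]}(x')=\Phi_R(\eps z)+O(\eps^3).
\]
For large $k$, insert these in $T_k\Phi_R^{[k+1]}$, extend the integral to all $t\geq0$, and expand as before. With~\eqref{eq:crude}, this gives
\begin{equation}\label{eq:lyap}
\nu_{k+1}(\Phi_R)\leq\Big(1-\frac{R\eps^2}2\Big)\nu_k(\Phi_R)+\frac{\eps^2}2\nu_k(\Xi_R)+O(\eps^3\|\nu_k\|).
\end{equation}

Let $B_k:=\nu_k(\Phi_1)\geq\|\nu_k\|$. Since $\Xi_1=O(F)$, there are constants $C$ and $k_0$ such that
\[
B_{k+1}\leq(1-\eps^2/4)B_k+C\eps^2A_k\leq\max\{B_k,4CA_k\}\qquad(k\geq k_0).
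\]
Put $k_1=\max\{k_0,N\}$ and $B=\max_{k_1\leq k<\ell}B_k$. By~\eqref{eq:A},
\[
B\leq B_{k_1}+4CA_{k_1}+O(k_0^{-1/3})B,
\]
with an implicit constant independent of $k_0$. Enlarge $k_0$ so that the last term is at most $B/2$. By~\eqref{eq:crude}, $\|\nu_k\|=O(1)$ for $N\leq k\leq k_1$. Hence $B=O(1)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:profile}
Fix a type $\sigma$ and start at $(|\sigma|,Y_\sigma)$. There is a constant $A_\sigma>0$ such that, whenever $k,n\to\infty$ with $k<\ell$, the measures $\nu_k$ converge weakly to $\nu:=A_\sigma\omega^{-2}F(y)\,dy$.
\end{lemma}

\begin{proof}
For fixed $k$, the number $A_k$ converges as $n\to\infty$, because $b\to0$ and $\pi_i\to1/(i+1)$. By Lemma~\ref{lem:mass}, $A_k$ therefore tends to a limit $A_\sigma$ as $k,n\to\infty$.

To see that $A_\sigma>0$, fix a large $N'$. For a chain started at size $N'$ with $x_{N'}\in[h_{N'},2h_{N'}]$, Lemma~\ref{lem:mass} gives $A_k\geq\frac12\min_{[1,2]}F-O(N'^{-1/3})\geq\frac14\min_{[1,2]}F$ for all $k$. For our chain, $v_{N'}$ gives this interval a mass bounded away from zero as $n\to\infty$. This is because steps of size one with $t$ near $0$ bring $x$ to about $N'/2$, and the last step can then land in the interval. As the recurrence is linear with non-negative kernels, $A_\sigma>0$.

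Let $-a=-a_1>-a_2>\cdots$ be the zeros of $\Ai$, and put $F_i(y):=\Ai(y-a_i)$. We have $\nu_k(F_1)=A_k+O(1/h_k)\to A_\sigma$. For fixed $i\geq2$, \eqref{eq:crude} and~\eqref{eq:expand} give
\[
\nu_{k+1}(F_i)=\Big(1-\frac{a_i-a}{2h_k^2}\Big)\nu_k(F_i)+O(h_k^{-3}).
\]
Since $\sum h_k^{-2}=\infty$, it follows that $\nu_k(F_i)\to0$.

The $F_i$ are the eigenfunctions of $-d^2/dy^2+y$ on $(0,\infty)$ with a Dirichlet condition at $0$, and they form an orthogonal basis of $L^2(0,\infty)$ (see~\cite{VS}). The expansion of any $f\in C_c^\infty(0,\infty)$ converges in the norm $(\int f'^2+yf^2)^{1/2}$ associated with this operator. It therefore converges in $H^1$, and so uniformly. As $\|\nu_k\|=O(1)$, we get $\nu_k(f)\to A_\sigma\omega^{-2}\int fF=\nu(f)$. By approximation the same holds for all $f\in C_c(0,\infty)$.

We must still check that no mass escapes to $0$ or to $\infty$. By~\eqref{eq:lyap}, for each fixed $R$,
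\[
\limsup\|\nu_k\|\leq\limsup\nu_k(\Phi_R)\leq\frac{\nu(\Xi_R)}R\leq\frac{\nu(|\Phi_R''|)}R+\Big(1+\frac aR\Big)\nu(\Phi_R).
\]
The functions $\Phi_R''/R$ and $\Phi_R-1$ are uniformly bounded and vanish for $y>R^{-1/2}$. So the right-hand side tends to $\|\nu\|$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:part2}]
Put $N=|\sigma|$, and define
\[
\beta_0(x):=e^{-x},\qquad\beta_m(x):=\frac{x(x+m)^{m-1}e^{-x-m}}{m!}\quad(m\geq1).
\]
On reaching size $k$ the chain dies with probability $e^{-\alpha Y_k}$, so $\phi_\sigma(k)=(V_N/V_k)v_k(\beta_0)$. Since $(z-1)(z+m)^m$ has derivative $(m+1)z(z+m)^{m-1}$, we have
\[
\int_0^xe^{-t}\beta_m(x+1-t)\,dt=\beta_{m+1}(x).
\]
For $m\geq1$, Stirling's formula and the inequality $s-\log(1+s)\geq s^2/(2+2s)$ give
\[
\beta_m(x)\leq\frac x{(x+m)\sqrt m}\exp\Big(-\frac{x^2}{2(x+m)}\Big).
\]
Hence $\beta_m(x)=O(1/(m+1))$ and $x\beta_m(x)=O((m+1)^{-1/2})$ for all $m\geq0$. The polynomial $P(z)=e^z\beta_m(z)$ has non-negative coefficients and satisfies $zP'\leq(1+z)P$ for $z\geq0$. Therefore
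\[
0\leq\beta_m(z)-e^{\theta_iz-z}\beta_m(\theta_iz)\leq(1-\theta_i)(1+z)\beta_m(z).
\]
Combining these facts with~\eqref{eq:crude}, we find that
\[
u_{i+1}(\beta_m)=u_i(\beta_{m+1})+O\big(i^{-1}(m+1)^{-1/2}\|u_i\|\big).
\]
Now $V_i\asymp V_k$ for $k-h_k^2\leq i\leq k$. Telescoping, and using Lemma~\ref{lem:mass}, we get
\begin{equation}\label{eq:flux}
\phi_\sigma(k)=\frac{V_N}{V_k}u_{k-m}(\beta_m)+O\Big(\frac{\sqrt{m+1}}k\Big)\qquad\big(0\leq m\leq\min\{k-N,h_k^2\}\big).
\end{equation}
Taking $m$ as large as possible proves the first bound in (i).

For (ii), fix $0<\tau<1$ and take $m=\lfloor\tau h_k^2\rfloor$. Then $V_{k-m}/V_k\to e^{a\tau/2}$. The functions $h_k^2\beta_m(h_{k-m}y)$ are uniformly bounded, and converge locally uniformly to $y(2\pi\tau^3)^{-1/2}e^{-y^2/2\tau}$. By~\eqref{eq:flux} and Lemma~\ref{lem:profile},
\[
h_k^2\phi_\sigma(k)=\frac{e^{a\tau/2}A_\sigma}{\omega^2}\int_0^\infty\frac{yF(y)e^{-y^2/2\tau}}{\sqrt{2\pi\tau^3}}\,dy+O(\sqrt\tau)+o(1),
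\]
with an implicit constant independent of $\tau$. As $\tau\to0$ the integral tends to $F'(0)/2=\omega/2$. Thus $2\omega h_k^2\phi_\sigma(k)\to A_\sigma$.

A chain reaching size at least $K$ either visits $K$ or jumps over it, so
\[
r_\sigma=\Theta_\sigma V_N\Big(U_K\,v_K\big(e^{(\alpha\delta_K-1)x}\big)+U_{K+1}\,w_K\big(e^{(\alpha\delta_{K+1}-1)x}\big)\Big).
\]
Here $U_{K+1}\sim U_K$, and both exponents are $O(\lambda x)$. They are bounded on the supports of the measures, because $Y_k\leq Q(k)$ implies $x_k\leq k$. So Lemma~\ref{lem:mass} gives the second bound in (i). The exponents tend to zero for $x=O(h_K)$, so for fixed $\sigma$ Lemma~\ref{lem:profile} gives $r_\sigma\sim\Theta_\sigma W_K\|\nu\|$.

Finally, $s_\sigma=r_\sigma-\sum_{k=K}^{\ell-1}d_\sigma(k)$. By~\eqref{eq:ratio}, for $k=K+2h_K^2s$ in this range, the ratio $W_k/W_K$ is $O(e^{-\Omega(s^3)})$, and it is $e^{-s^3/3-as}+o(1)$ for bounded $s$. Dominated convergence now yields
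\[
\frac{s_\sigma}{\Theta_\sigma W_K}\to\frac{A_\sigma}{\omega^2}\left(\int_0^\infty F(y)\,dy-\omega\int_0^\infty e^{-s^3/3-as}\,ds\right).
\]
The expression in brackets equals $1$. To see this, let $\mathcal J(s)=\int_{-a}^\infty e^{sx}\Ai(x)\,dx$. The Airy equation and two integrations by parts give $\mathcal J'=s^2\mathcal J-\omega e^{-as}$, so the expression is $\lim_{s\to\infty}e^{-s^3/3}\mathcal J(s)$. This limit is $1$, by the classical formula $\int_{\R}e^{sx}\Ai(x)\,dx=e^{s^3/3}$ for $s>0$ (see~\cite[\S9.10]{NIST}).
\end{proof}

\subsection{Part III}

In this part we prove Theorem~\ref{thm:count} and the following lemma, and then deduce Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:part3}
Under~\eqref{eq:conds} we have $\P(I(G,\ell))\to1-\exp(-\gamma e^{c_0})$, with $\gamma$ given by the formula in Theorem~\ref{thm:count}.
\end{lemma}

Let $Z_\sigma$ be the number of runs of type $\sigma$ made by the algorithm, and let $D_k$ be the number of runs that die at $k$. Put
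\[
\zeta_\sigma:=\Theta_\sigma Z_\sigma/n\qquad\text{and}\qquad z_m:=\sum_{|\sigma|=m}\E\zeta_\sigma .
\]
We first show that runs which start at a large size carry little weight. We shall use the estimate
\begin{equation}\label{eq:tail}
\sum_{J<m\leq k}m^{-7/6}\Big(1+\frac{k^{2/3}}{k-m+1}\Big)=O(J^{-1/6})\qquad(1\leq J<k),
\end{equation}
which follows by splitting the sum at $k/2$.

\begin{lemma}\label{lem:weights}
For $3\leq k\leq K$ we have $z_k=O(k^{-7/6})$ and $\E D_k=O(k^{-2/3}nW_k)$. Moreover, the algorithm aborts with probability $o(1)$.
\end{lemma}

\begin{proof}
A cluster created in step (1) is made of small blocks. It has a red spanning tree that contains each block of size two as an edge. Those edges are also blue, and each other edge of the tree is accompanied by one of at most four blue edges between the same two blocks. So the expected number of such clusters of size $m$ is at most
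\begin{equation}\label{eq:initial}
\binom nm m^{m-2}(5p_1p_2)^{m-1}\leq(5e)^mn\lambda^{m-1}.
\end{equation}
As $\Theta_\sigma\leq e^m/W_m$ when $|\sigma|=m$, \eqref{eq:U} shows that they contribute at most $e^{O(m)}m^{-m}$ to $z_m$.

A run in stage $N$ has type $\sigma=\{N,j\}$, where $j\leq N$ and $m:=N+j\leq K$. Here $Y_\sigma/\delta_m=Nj/m+O(1)$, $\alpha Y_\sigma=2\lambda Nj+O(1)$ and $V_N/V_m=e^{O(j^{1/3})}$. Using~\eqref{eq:U}, and then $\lambda j\leq1/4$, we get
\[
\Theta_\sigma W_N=e^{O(j^{1/3})}(2\lambda m)^{-j}\Big(1-\frac jm\Big)^Ne^{Nj/m}e^{\lambda j^2}\leq e^{O(j^{1/3})}\Big(\frac{e^{1/4}}{2\lambda m}\Big)^j .
\]
Since $e^{5/4}/2<1.8$, summing over the pairs $(N,j)$ with a given sum $m$ gives
\[
\sum\rho(N,j)\,\Theta_\sigma W_N=O\bigg(m^{-1/2}+m^2\sum_{3\leq j\leq m/2}\Big(\frac{1.8j}m\Big)^j\bigg)=O(m^{-1/2}).
\]
In the last step we used $(1.8j/m)^j\leq(1.8j/m)^3\,0.9^{j-3}$.

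Let $\psi_k:=k^{2/3}\E D_k/(nW_k)$ and $\psi_k^*:=\max\{1,\psi_3,\dots,\psi_k\}$. Stage $N$ has at most $D_N$ turns, so Lemma~\ref{lem:part1}(ii) and the bounds above show that $z_m=O(m^{-7/6}\psi_{m-1}^*)$. On the other hand, $\E D_k=\sum_\sigma d_\sigma(k)\E Z_\sigma$ by Lemma~\ref{lem:part1}(i). So Lemma~\ref{lem:part2}(i) gives
\[
\psi_k=O\bigg(\sum_{m=3}^km^{-7/6}\Big(1+\frac{k^{2/3}}{k-m+1}\Big)\psi_{m-1}^*\bigg).
\]
By~\eqref{eq:tail}, for a sufficiently large constant $J$ we have $\psi_J^*=O(1)$, and $\psi_k\leq O(\psi_J^*)+\psi_{k-1}^*/2$ for $k>J$. Thus $\psi_K^*=O(1)$, which proves the first two claims.

By Lemma~\ref{lem:part1}(iii), it remains to show that a test is unlikely to create a cluster of size greater than $K$. For step (1) this follows from~\eqref{eq:initial}. For step (3), the probability is at most $\sum\rho(N,j)\E D_N$, summed over $j\leq N<\ell$ with $N+j>K$. By Lemma~\ref{lem:part2}(i) and~\eqref{eq:WK},
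\[
\sum_{N\geq K}\E D_N\leq\sum_\sigma r_\sigma\E Z_\sigma=O(1).
\]
For $K/2<N<K$ we have $\E D_N=O(nW_N)=O(e^{(K-N)/5})$, by~\eqref{eq:WK}, \eqref{eq:ratio} and the inequality $2e^{-1/2}<e^{1/5}$. Every term of our sum has $K-N<\min\{j,L\}$, so the sum is
\[
O\Big(\sum_{j<\ell}e^{\min\{j,L\}/5}\max_N\rho(N,j)\Big)=O\Big(\lambda^{1/2}+\ell^2\sum_{3\leq j<L/4}(e^{6/5}\lambda j)^j+\ell^5e^{-L/20}\Big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} and Lemma~\ref{lem:part3}]
Fix $k\geq3$. Different runs end with different internally spanned sets, so $D_k\leq X_k$. Conversely, suppose the algorithm does not abort. By (F1) and Lemma~\ref{lem:part1}(iv), an internally spanned $k$-set that meets no final cluster of size greater than $k$ is itself a final cluster, and so is the result of a run that died at $k$. By Lemmas~\ref{lem:small} and~\ref{lem:weights}, we therefore have $D_k=X_k-O(n\lambda^k)$ with high probability. Hence $D_k/(n\lambda^{k-1})\to m_k$ in mean.

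The difference $D_k-\sum_\sigma Z_\sigma d_\sigma(k)$ is a sum of martingale differences, one for each run, and each at most $1$ in absolute value. There are at most $n$ runs, so its variance is at most $n$. Define
\[
\Gamma_k:=\frac{2\omega h_k^2\,m_k}{(2e)^{k-1}(k-1)!\,V_k},
\]
which does not depend on $n$. Dividing by $nW_k=n^{1-o(1)}$ and using~\eqref{eq:U}, we conclude that
\begin{equation}\label{eq:match}
\E\bigg|\Gamma_k-\sum_{|\sigma|\leq k}2\omega h_k^2\phi_\sigma(k)\,\zeta_\sigma\bigg|\to0\qquad\text{as }n\to\infty .
\end{equation}

Let $\Sigma_J:=\sum_{|\sigma|\leq J}A_\sigma\zeta_\sigma$. By Lemmas~\ref{lem:part2}(i) and~\ref{lem:weights}, and~\eqref{eq:tail}, the terms in~\eqref{eq:match} with $|\sigma|>J$ have total expectation at most $CJ^{-1/6}$, with $C$ independent of $J$ and $k$. Applying Lemma~\ref{lem:part2}(ii) to the finitely many other terms, we obtain
\[
\limsup_{k\to\infty}\,\limsup_{n\to\infty}\,\E|\Gamma_k-\Sigma_J|\leq CJ^{-1/6}.
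\]
Now $\Sigma_J$ does not depend on $k$, and $J$ is arbitrary. So $(\Gamma_k)$ is a Cauchy sequence, and its limit $\Gamma$ satisfies
\begin{equation}\label{eq:Gamma}
\limsup_{n\to\infty}\E|\Gamma-\Sigma_J|\leq CJ^{-1/6}.
\end{equation}
Since $\sum_{|\sigma|=3}Z_\sigma\geq D_3$ and each $A_\sigma$ is positive, $\E\Sigma_J\geq\E\Sigma_3=\Omega(1)$. Thus $\Gamma>0$. The statement $\Gamma_k\to\Gamma$ is the asymptotic formula of Theorem~\ref{thm:count}, with $\kappa=\Gamma/(2^{4/3}e\omega)$.

Let $s_1,s_2,\dots$ be the values of $s_\sigma$ for the successive runs. As $s_\sigma\leq r_\sigma=O(\Theta_\sigma/n)$, the runs with $|\sigma|>J$ contribute $O(J^{-1/6})$ to $\E\sum_is_i$. For the other runs we use Lemma~\ref{lem:part2}(ii), \eqref{eq:WK} and~\eqref{eq:Gamma}. Letting $n\to\infty$ and then $J\to\infty$, we see that, in probability,
\[
\max_is_i\to0\qquad\text{and}\qquad\sum_is_i\to\mu:=2^{7/3}\sqrt\pi\,e^{-5/4}\omega^{-2}\,\Gamma e^{c_0}=\gamma e^{c_0}.
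\]

Let $T$ be the number of runs before the first $i$ with $s_i>1/2$ or $s_1+\dots+s_i>\mu+1$. If there is no such $i$, which holds with high probability, let $T$ be the total number of runs. Each $s_i$ is known before its run starts, and is the conditional probability that the run succeeds. Optional stopping gives
\[
\E\bigg[\mathbf 1\{\text{none of the first $T$ runs succeeds}\}\prod_{i\leq T}(1-s_i)^{-1}\bigg]=1 .
\]
The product is bounded and tends to $e^\mu$ in probability. So the probability that no run succeeds tends to $e^{-\mu}$. Lemma~\ref{lem:part3} now follows from Lemmas~\ref{lem:part1}(iv) and~\ref{lem:weights}.
\end{proof}

To finish, we bring in connectivity and remove the assumption~\eqref{eq:conds}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subsequences, we may assume that $c\to c_0\in[-\infty,\infty]$ and $ne^{-np_1}\to\iota\in[0,\infty]$. Let $X$ be the number of isolated vertices of $G_1$. By the theorem of Erd\H{o}s and R\'enyi~\cite{ER}, $G_1$ is connected with probability $e^{-\iota}+o(1)$, and if $\iota<\infty$ then with high probability it is connected exactly when $X=0$. This settles the case $\iota=\infty$, so assume that $\iota<\infty$.

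Suppose first that $c_0$ is finite, so that~\eqref{eq:conds} holds. A vertex isolated in $G_1$ lies in no internally spanned set of size greater than one. So, given that $r$ specified vertices are isolated in $G_1$, the probability of $I(G,\ell)$ is its probability in the model with $n-r$ vertices. For fixed $r$, replacing $n$ by $n-r$ changes $c$ by $o(1)$, so this probability has the same limit by Lemma~\ref{lem:part3}. Hence
\[
\E\big[X(X-1)\cdots(X-r+1)\;\big|\;I(G,\ell)\big]\to\iota^r .
\]
By the method of moments, $\P(X=0\mid I(G,\ell))\to e^{-\iota}$. Lemmas~\ref{lem:red} and~\ref{lem:part3} now give
\[
\P(G\text{ percolates})\to\big(1-\exp(-\gamma e^{c_0})\big)e^{-\iota}.
\]

For the remaining cases, note that $c$ and the probability of percolation are both increasing in $p_1$ and $p_2$, and that $c$ is continuous in them. Fix $R>0$. If $c_0=-\infty$, increase $p_2$ until $c=-R$. This bounds the probability of percolation by $\gamma e^{-R}+o(1)$.

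If $c_0=\infty$, decrease $p_2$ until $c=R$; should $p_2$ reach $p_1$ first, continue by decreasing both together. In the latter event $p_1$ stays at least $n^{-1/2-o(1)}$, so the limit $\iota$ is unchanged. The probability of percolation is therefore at least $(1-\exp(-\gamma e^R))e^{-\iota}-o(1)$. It is at most $e^{-\iota}+o(1)$, since $G_1$ must be connected. Letting $R\to\infty$ completes the proof in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{AK} O. Angel and B. Kolesnik, \emph{Sharp thresholds for contagious sets in random graphs}, Ann. Appl. Probab. \textbf{28} (2018), 1052--1098.

\bibitem{BCKK} B. Bollob\'as, O. Cooley, M. Kang and C. Koch, \emph{Jigsaw percolation on random hypergraphs}, J. Appl. Probab. \textbf{54} (2017), 1261--1277.

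\bibitem{BRSS} B. Bollob\'as, O. Riordan, E. Slivken and P. Smith, \emph{The threshold for jigsaw percolation on random graphs}, Electron. J. Combin. \textbf{24} (2017), no.~2, P2.36.

\bibitem{BCDS} C. D. Brummitt, S. Chatterjee, P. S. Dey and D. Sivakoff, \emph{Jigsaw percolation: What social networks can collaboratively solve a puzzle?}, Ann. Appl. Probab. \textbf{25} (2015), 2013--2038.

\bibitem{CG} O. Cooley and A. Guti\'errez, \emph{Multi-coloured jigsaw percolation on random graphs}, arXiv:1712.00992.

\bibitem{CKM} O. Cooley, T. Kapetanopoulos and T. Makai, \emph{The sharp threshold for jigsaw percolation in random graphs}, Adv. in Appl. Probab. \textbf{51} (2019), 378--407; arXiv:1809.01907.

\bibitem{EFW} A. Elvey Price, W. Fang and M. Wallner, \emph{Compacted binary trees admit a stretched exponential}, J. Combin. Theory Ser. A \textbf{177} (2021), 105306.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On random graphs I}, Publ. Math. Debrecen \textbf{6} (1959), 290--297.

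\bibitem{GS} J. Gravner and D. Sivakoff, \emph{Nucleation scaling in jigsaw percolation}, Ann. Appl. Probab. \textbf{27} (2017), 395--438.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Sel} T. Sellke, \emph{On the asymptotic distribution of the size of a stochastic epidemic}, J. Appl. Probab. \textbf{20} (1983), 390--394.

\bibitem{VS} O. Vall\'ee and M. Soares, \emph{Airy Functions and Applications to Physics}, Imperial College Press, 2004.

\end{thebibliography}

\end{document}
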